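\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[body={16cm,22.7cm},centering]{geometry}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Gaussian isoperimetry with prescribed barycenter]
{The exact quantitative Gaussian isoperimetric inequality\\ for small and large masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13cm}
\small
\noindent{\bf Abstract.}
We find the least Gaussian perimeter of a set with prescribed mass and prescribed barycenter, in every dimension, whenever the set or its complement has mass at most $\phi(-3/2)\approx0.067$. The minimizers are strips, in general not symmetric, and their complements. In this range we thus obtain the best possible lower bound for the isoperimetric deficit at every value of the strong asymmetry. For arbitrary mass we reduce the constant in the inequality of Barchiesi, Brancolini and Julin from $12\sqrt{2\pi}$ to $4/\sqrt{2\pi}$, which is less than $5/3$ times the optimal one.
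\end{minipage}
\end{center}

\section{Introduction}

\noindent
By the theorem of Borell \cite{Bor} and Sudakov--Tsirelson \cite{ST}, no set has less Gaussian perimeter than a half-space of the same Gaussian measure. The stability of this inequality was studied by Cianchi--Fusco--Maggi--Pratelli \cite{CFMP}, Mossel--Neeman \cite{MN} and Eldan \cite{El}, who proposed to measure the distance from half-spaces through the barycenter. Barchiesi, Brancolini and Julin \cite{BBJ} then proved a dimension free estimate with the sharp exponent. Here we look for the exact relation between perimeter, mass and barycenter.

We follow the notation of \cite{BBJ}. Let $\gamma$ be the standard Gaussian measure on $\R^n$, let $\phi$ be the standard normal distribution function, and let $g:=\phi'$. The \emph{Gaussian perimeter} and the \emph{barycenter} of a set $E$ are
\[
P_\gamma(E):=\frac1{(2\pi)^{\frac{n-1}2}}\int_{\partial^*E}e^{-\frac{|x|^2}2}\,d\Ha^{n-1},
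\qquad b(E):=\int_Ex\,d\gamma .
\]
If $\gamma(E)=\phi(s)$, then $P_\gamma(E)\ge e^{-s^2/2}$ and $|b(E)|\le b_s:=g(s)$, with equality for half-spaces. The two gaps
\[
D(E):=P_\gamma(E)-e^{-s^2/2},\qquad \beta(E):=b_s-|b(E)|
\]
are the \emph{deficit} and the \emph{strong asymmetry}. The main theorem of \cite{BBJ} is
\begin{equation}\label{old}
\beta(E)\le c\,(1+s^2)D(E),\qquad c=12\sqrt{2\pi}.
\end{equation}

The closest later result is due to Barchiesi and Julin \cite{BJ}. For $|s|$ above an unspecified absolute constant, they showed that $P_\gamma$ plus a multiple of $|b|^2$ is minimized by a half-space, or by a symmetric strip or its complement. They deduced the best constant in the linear inequality \eqref{old} for such $s$. Their bound is attained only at the two extreme values $\beta=0$ and $\beta=b_s$. The case $\beta=b_s$ includes the isoperimetric problem for symmetric sets, for which we refer to \cite{Ba,He,BCJ}, to Milman's recent solution in the plane \cite{Mi}, and to \cite{Vi} for the spherical analogue.

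We treat all values of $\beta$, in an explicit range of masses. Given $s\in\R$ and $\beta\in[0,b_s]$, there is exactly one pair $|s|\le r_1\le r_2\le\infty$ such that
\begin{equation}\label{radii}
\phi(-r_1)+\phi(-r_2)=\phi(-|s|),\qquad g(r_1)-g(r_2)=b_s-\beta .
\end{equation}
Indeed, along the first equation $r_2$ decreases as $r_1$ increases, so $g(r_1)-g(r_2)$ decreases from $b_s$ to $0$. For a unit vector $\omega$, the \emph{strip}
\[
S_{\omega,r_1,r_2}:=\{x\in\R^n:-r_1<x\cdot\omega<r_2\}
\]
has mass $\phi(|s|)$, strong asymmetry $\beta$, and deficit
\[
\mathcal D_s(\beta):=e^{-r_1^2/2}+e^{-r_2^2/2}-e^{-s^2/2}.
\]

\begin{mtheorem}
Let $n\ge1$ and $|s|\ge3/2$. Every set $E\subset\R^n$ with $\gamma(E)=\phi(s)$ satisfies
\begin{equation}\label{main}
D(E)\ge\mathcal D_s(\beta(E)).
\end{equation}
Equality holds if and only if, up to a null set, $E$ (for $s>0$) or its complement (for $s<0$) is a strip $S_{\omega,r_1,r_2}$, with $r_1,r_2$ given by \eqref{radii} for $\beta=\beta(E)$.
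\end{mtheorem}

Since equality occurs for every $\beta$, inequality \eqref{main} cannot be improved. The function $\mathcal D_s$ is strictly concave, and this gives two explicit consequences.

\begin{corollary}\label{cor}
Let $|s|\ge3/2$ and $\gamma(E)=\phi(s)$, and define $a$ by $2\phi(-a)=\phi(-|s|)$. Then
\begin{equation}\label{linear}
D(E)\ge\sqrt{2\pi}\,\bigl(2e^{(s^2-a^2)/2}-1\bigr)\beta(E),
\end{equation}
and the constant is optimal. If $\beta(E)>0$, then also
\begin{equation}\label{log}
D(E)\ge\sqrt{2\pi}\,\frac{r-r_0}{r+r_0}\,\beta(E),\qquad
r:=\sqrt{s^2+2\log\frac{b_s}{\beta(E)}},\quad r_0:=\sqrt{s^2+2\log2}.
\end{equation}
\end{corollary}

For large $|s|$, \eqref{linear} is the estimate of \cite{BJ}. Inequality \eqref{log} shows that the factor $1+s^2$ in \eqref{old} disappears close to half-spaces: the coefficient of $\beta(E)$ tends to $\sqrt{2\pi}$ as $\beta(E)\to0$, whatever the value of $s$. It also shows that the mass dependence in the estimate of \cite{BBJ} for the Fraenkel asymmetry is not optimal, a question left open there (Remark \ref{fraenkel}).

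Some restriction on the mass is necessary in the Main Theorem, which is false for $|s|=1/2$ (Remark \ref{range}). We do not know the exact bound for $|s|<3/2$. The same method does give a nearly optimal constant for all masses.

\begin{theorem}\label{all}
For every $s\in\R$ and every $E\subset\R^n$ with $\gamma(E)=\phi(s)$,
\[
\beta(E)\le\frac4{\sqrt{2\pi}}\,(1+s^2)D(E).
\]
The number $4$ cannot be replaced by any number smaller than $1+\sqrt2$.
\end{theorem}

The strategy of applying the first and second variation to a penalized functional comes from \cite{BBJ}, as does the use of the components of the normal orthogonal to $b(E)$ as test functions (see also \cite{MR}). Second moment estimates derived from the Euler equation appear in \cite{BBJ,BJ}. What we add is a functional for which all strips have the same energy, and a weighted matrix form of these estimates which is exact on strips. We describe this in Section \ref{overview}. Section \ref{min} contains the variational analysis, and Section \ref{quant} the proofs of the results above.

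\section{Notation and preliminaries}

\noindent
Sets are Borel, are identified up to null sets, and have finite Gaussian perimeter; see \cite{Ma} for the general theory. Replacing $E$ with $E\times\R$, we may assume $n\ge2$. On the reduced boundary $\partial^*E$ we write $\nu$ for the exterior normal, $\Hh$ for the sum of the principal curvatures, and $|B_E|^2$ for the sum of their squares. Tangential operators carry the subscript $\tau$. We set
\[
p=p(E):=\frac{P_\gamma(E)}{\sqrt{2\pi}},\qquad
\la\psi\ra:=\frac{\int_{\partial^*E}\psi\,e^{-|x|^2/2}\,d\Ha^{n-1}}{\int_{\partial^*E}e^{-|x|^2/2}\,d\Ha^{n-1}} .
\]
If $q$ is a polynomial and $\la|q|\ra<\infty$, the divergence theorem gives
\begin{equation}\label{div}
p\,\la q\,\nu_j\ra=\int_E(\partial_jq-x_jq)\,d\gamma .
\end{equation}
In particular $p\la\nu\ra=-b(E)$, so the numbers
\[
p_\pm(E):=\tfrac12\bigl(p(E)\pm|b(E)|\bigr)
\]
are non-negative. A sequence of sets with bounded Gaussian perimeter has a subsequence converging in $L^1(\gamma)$. Under this convergence mass and barycenter are continuous, and $p$ is lower semicontinuous.

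Define a continuous non-decreasing function $\Psi$ on $[0,\infty)$ by $\Psi(g(r))=\phi(-r)$ for $r\in[0,\infty]$, and $\Psi=1/2$ on $[g(0),\infty)$. For $0<r<\infty$,
\begin{equation}\label{psi}
\Psi'(g(r))=\frac1r,\qquad\Psi''(g(r))=\frac1{r^3g(r)} .
\end{equation}
Thus $\Psi$ is strictly convex on $[0,g(0)]$. As $\Psi(0)=0$, it is strictly superadditive there.

Finally, $e_1,\dots,e_n$ is the canonical basis, $\Pi:=I-e_n\otimes e_n$, and $\diag(a;a'):=a\Pi+a'e_n\otimes e_n$. Symmetric matrices are ordered as quadratic forms.

\section{Overview of the proof}\label{overview}

\noindent
For the strip $S_{\omega,r_1,r_2}$ one has $p_+=g(r_1)$ and $p_-=g(r_2)$, so its complement has mass $\Psi(p_+)+\Psi(p_-)$. This suggests the functional
\begin{equation}\label{functional}
\F(E):=\Psi(p_+(E))+\Psi(p_-(E))-\min\{\gamma(E),\,1-\gamma(E),\,\phi(-3/2)\}.
\end{equation}
The Main Theorem amounts to $\F\ge0$, with the equality cases.

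Near a minimizer $E$ with barycenter in the direction $-e_n$, the functional behaves like the perimeter minus a radial function of $b$, plus a volume penalization. The Euler equation is then $\Hh-x\cdot\nu=\lambda+\kappa x_n$. We test the second variation with all $n$ components of $\nu-\la\nu\ra$ and add up the results. This bounds the covariance between $x$ and $\nu$ on $\partial^*E$ from below. The Euler equation bounds the same covariance from above, and the upper bound loses nothing on strips if the moments of $x$ are taken with the weight $1+\kappa\nu_n$. For $|s|\ge3/2$ the two bounds are compatible only if $\nu$ takes two opposite values. The problem then becomes one-dimensional, where superadditivity of $\Psi$ solves it. Theorem \ref{all} follows from the same two bounds, applied to another functional.

\section{Minimization problem}\label{min}

\noindent
Let $E$ be a set with $p(E)>0$, let $\Lambda\ge0$, and let $G$ be a smooth radial function defined near $b(E)$. We call $E$ a \emph{$(G,\Lambda)$-minimizer} if, for every $\Lambda'>\Lambda$,
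\[
p(E)-G(b(E))\le p(F)-G(b(F))+\Lambda'|\gamma(F)-\gamma(E)|
\]
whenever $\gamma(E\triangle F)$ is small enough. Choose coordinates so that $b(E)=-te_n$ with $t\ge0$. Regarding $G$ as a function of $|b|$, put
\[
m:=\frac tp,\qquad\kappa:=-G'(t),\qquad k_n:=-p\,G''(t),\qquad k:=\frac\kappa m,
\]
with $k:=k_n$ if $m=0$. Then
\[
\la\nu\ra=me_n,\qquad\nabla G(b(E))=\kappa e_n,\qquad-p\,D^2G(b(E))=K:=\diag(k;k_n).
\]
Throughout this section $E$ is a $(G,\Lambda)$-minimizer with $m<1$, $0\le\kappa<1$ and $k,k_n>0$.

\begin{proposition}\label{var}
The set $\partial^*E$ is a smooth hypersurface. There are Lipschitz functions $0\le\zeta_l\le1$ with compact support in $\partial^*E$ such that $\zeta_l\to1$ pointwise and $\la|D_\tau\zeta_l|^2\ra\to0$. For some $\lambda$ with $|\lambda|\le\Lambda$,
\begin{equation}\label{euler}
\Hh-x\cdot\nu=\lambda+\kappa x_n\qquad\text{on }\partial^*E.
\end{equation}
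For every $\varphi\in C_0^\infty(\partial^*E)$ with $\la\varphi\ra=0$,
\begin{equation}\label{second}
Q[\varphi]:=\bigl\la(|B_E|^2+1+\kappa\nu_n)\varphi^2-|D_\tau\varphi|^2\bigr\ra\le\la\varphi x\ra\cdot K\la\varphi x\ra .
\end{equation}
\end{proposition}

\begin{proof}
When $G$ is a negative multiple of $|b|^2$, this is \cite[Propositions 2 and 3, and the proof of Lemma 1]{BBJ}. Those proofs use only competitors close to $E$, and $G$ enters them in two places.

First, the regularity and the cut-off functions come from the inequality $P_\gamma(E)\le P_\gamma(F)+C\gamma(E\triangle F)$ for $E\triangle F$ in a small ball. This still holds, since $G$ is Lipschitz near $b(E)$.

Second, one differentiates along a flow with normal velocity $\varphi$, for which
\[
\dot\gamma=p\la\varphi\ra,\qquad\dot p=p\la(\Hh-x\cdot\nu)\varphi\ra,\qquad\dot b=p\la\varphi x\ra .
\]
These formulas give \eqref{euler} and $|\lambda|\le\Lambda'$ for every $\Lambda'>\Lambda$. If $\la\varphi\ra=0$, the flow constructed in \cite[Proposition 3]{BBJ} also satisfies
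\[
\ddot\gamma=0,\qquad\ddot p=p\la|D_\tau\varphi|^2-|B_E|^2\varphi^2-\varphi^2\ra,\qquad\ddot b=p\la\varphi^2\nu\ra .
\]
Then $\ddot p-\nabla G\cdot\ddot b-D^2G[\dot b,\dot b]\ge0$ is \eqref{second}.
\end{proof}

By the divergence theorem on hypersurfaces, \eqref{euler} gives
\begin{equation}\label{weak}
\la\operatorname{div}_\tau\Xi-x\cdot\Xi\ra=\la(\lambda+\kappa x_n)\,\Xi\cdot\nu\ra
\end{equation}
for every Lipschitz field $\Xi$ with compact support in $\partial^*E$.

\begin{lemma}\label{integr}
The averages $\la|x|^2\ra$ and $\la|B_E|^2\ra$ are finite. Moreover, \eqref{second} holds for every bounded smooth $\varphi$ with $\la\varphi\ra=0$ and $\la|D_\tau\varphi|^2\ra<\infty$.
\end{lemma}

\begin{proof}
The choice $\Xi=\zeta_l^2x$ in \eqref{weak} yields
\[
(1-\kappa)\la\zeta_l^2|x|^2\ra\le n-1+\bigl\la\zeta_l|x|\,(\Lambda+2|D_\tau\zeta_l|)\bigr\ra .
\]
So $\la|x|^2\ra<\infty$, by the Cauchy--Schwarz inequality and Fatou's lemma. Now fix $\psi\in C_0^\infty(\partial^*E)$ with $\la\psi\ra=1$. By approximation, \eqref{second} applies to $\zeta_l\varphi-\la\zeta_l\varphi\ra\psi$. With $\varphi=1$, Fatou's lemma gives $\la|B_E|^2(1-\psi)^2\ra<\infty$, hence $\la|B_E|^2\ra<\infty$. The last claim follows by letting $l\to\infty$.
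\end{proof}

We now introduce the functions
\[
w:=1+\kappa\nu_n,\qquad u:=\nu-\frac mW\,w\,e_n,\qquad\text{where }W:=\la w\ra=1+\kappa m .
\]
Thus $\la u\ra=0$, $u_j=\nu_j$ for $j<n$, and $u_n=(\nu_n-m)/W$. With $x_0:=\la wx\ra/W$, define the matrices
\[
M:=-\la x\otimes u\ra,\qquad N:=\Bigl\la\frac{u\otimes u}w\Bigr\ra,\qquad V:=\la w\,(x-x_0)\otimes(x-x_0)\ra .
\]
Since $\la u\ra=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
(\xi\cdot M\xi')^2\le(\xi\cdot V\xi)(\xi'\cdot N\xi')\qquad\text{for all }\xi,\xi'\in\R^n .
\end{equation}
We shall also use the constants
\[
\mu:=1-m^2,\quad N_0:=\frac\mu{W(1-\kappa^2)},\quad d:=\kappa m+\frac{(1+\kappa)m^2}W,\quad
\theta:=\frac{1-\kappa m}W,\quad\varrho:=\frac{1-\kappa m^2}{W^2},
\]
and the quantity $f:=\sum_{j<n}N_{jj}=\la(1-\nu_n^2)/w\ra$. The next lemma collects what we need from the Euler equation.

\begin{lemma}\label{moments}
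The matrix $M$ is symmetric, and
\begin{gather}
(1-\kappa^2)N_{nn}+f=(1-\kappa^2)N_0,\label{trace}\\
V=I-\la\nu\otimes\nu\ra+\kappa m\Pi+\lambda M .\label{Vid}
\end{gather}
For every $\Gamma>1$,
\begin{equation}\label{Vbound}
V\le\Gamma\bigl(d\,\Pi+\max\{1+\kappa,L\}\,N_0I\bigr),\qquad L:=\frac{\Lambda^2\Gamma}{4(\Gamma-1)} .
\end{equation}
\end{lemma}

\begin{proof}
Expanding the definition gives $N=\la\nu\otimes\nu/w\ra-\frac{m^2}We_n\otimes e_n$. Since $(1-\kappa^2)\nu_n^2+1-\nu_n^2=w(1-\kappa\nu_n)$, the left-hand side of \eqref{trace} equals $1-\kappa m-(1-\kappa^2)m^2/W=\mu/W$. This proves \eqref{trace}. In particular $\tr N\le N_0$ and $0\le N\le N_0I$.

By \eqref{div}, $\la x_i\nu_j\ra$ is symmetric in $i,j$, and $\la x_nx_i\nu_j\ra=\la x_ix_j\nu_n\ra-m\Pi_{ij}$. Take $\Xi=\zeta_le_j$ and $\Xi=\zeta_lx_ie_j$ in \eqref{weak}, and let $l\to\infty$. Using these two relations we find
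\[
\la wx\ra=-\lambda me_n,\qquad\la w\,x\otimes x\ra=I-\la\nu\otimes\nu\ra+\kappa m\Pi-\lambda\la x\otimes\nu\ra .
\]
Hence $M=-\la x\otimes\nu\ra-\frac{\lambda m^2}We_n\otimes e_n$ is symmetric, and \eqref{Vid} follows.

Since $w\le1+\kappa$ and $\la1/w\ra=\tr N+m^2/W$,
\[
I-\la\nu\otimes\nu\ra\le(1+\kappa)\Bigl\la\frac{I-\nu\otimes\nu}w\Bigr\ra\le(1+\kappa)\Bigl(N_0I-N+\frac{m^2}W\Pi\Bigr).
\]
By \eqref{cs} and Young's inequality, $\lambda M\le(1-1/\Gamma)V+LN$. Therefore \eqref{Vid} gives $V/\Gamma\le d\,\Pi+(1+\kappa)(N_0I-N)+LN$, which implies \eqref{Vbound}.
\end{proof}

The second variation bounds $M$ from below. Set
\[
X:=M_{nn}^2,\qquad Y:=\sum_{i,j<n}M_{ij}^2,\qquad Z:=\sum_{j<n}M_{jn}^2 .
\]

\begin{lemma}\label{stab}
We have
\begin{gather}
\la1-\nu_n^2\ra\le kY+k_nZ,\label{S1}\\
\theta\bigl((1-\kappa^2)N_{nn}+f\bigr)\le k_nX+\varrho kY+(k+\varrho k_n)Z .\label{S2}
\end{gather}
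\end{lemma}

\begin{proof}
Write $\eta:=\la1-\nu_n^2\ra$. The identity $\Delta_\tau\nu_i=-|B_E|^2\nu_i+D_\tau\Hh\cdot e_i$ (see \cite[Lemma 10.7]{Gi}) and \eqref{euler} give
\[
\Delta_\tau\nu_i-x\cdot D_\tau\nu_i=-(|B_E|^2+\kappa\nu_n)\nu_i+\kappa\delta_{in}.
\]
Multiply by $\zeta_l\nu_i$, and for $i=n$ also by $\zeta_l$. Integrating by parts and letting $l\to\infty$, which Lemma \ref{integr} allows, we obtain
\[
Q[\nu_i]=\la\nu_i^2\ra+\kappa m\delta_{in},\qquad\la|B_E|^2\nu_n\ra=\kappa\eta .
\]
Applying \eqref{second} to $u_j=\nu_j$ and summing over $j<n$ gives \eqref{S1}. Next, since $\la|B_E|^2\ra\ge\kappa\eta$,
\begin{align*}
Q[\nu_n-m]&=1-\eta+\kappa m-2m(\kappa+m)+m^2\bigl(\la|B_E|^2\ra+W\bigr)\\
&\ge\mu(1-\kappa m)-(1-\kappa m^2)\eta .
\end{align*}
So \eqref{second} for $u_n$ gives $\theta(1-\kappa^2)N_0-\varrho\eta\le k_nX+kZ$. Add $\varrho$ times \eqref{S1} and use \eqref{trace} to get \eqref{S2}.
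\end{proof}

Comparing the two lemmas gives a criterion for flatness.

\begin{proposition}\label{rigid}
Suppose that $V\le\diag(V_1;V_0)$, where $V_0,V_1>0$ and
\[
\text{\rm(a)}\ \ k_nV_0\le(1-\kappa^2)\theta,\qquad
\text{\rm(b)}\ \ \varrho kV_1<\theta,\qquad
\text{\rm(c)}\ \ (1-\kappa^2)k\le k_n .
\]
Then $\nu=\pm e_n$ on $\partial^*E$, and equality holds in {\rm(a)}.
\end{proposition}

\begin{proof}
Use \eqref{cs} with $\xi'=e_j$ and $\xi=\diag(V_1;V_0)^{-1}Me_j$. Taking $j=n$, and then summing over $j<n$, we get
\[
\frac X{V_0}+\frac Z{V_1}\le N_{nn},\qquad\frac Y{V_1}+\frac Z{V_0}\le f .
\]
Hence the left-hand side of \eqref{S2} is at least
\[
\frac{(1-\kappa^2)\theta}{V_0}X+\frac\theta{V_1}Y+\Bigl(\frac{(1-\kappa^2)\theta}{V_1}+\frac\theta{V_0}\Bigr)Z .
\]
The coefficient of $X$ is at least $k_n$, and that of $Y$ is larger than $\varrho k$. The coefficient of $Z$ is larger than
\[
(1-\kappa^2)\varrho k+\frac{k_n}{1-\kappa^2}
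=k+\varrho k_n+\bigl(1-(1-\kappa^2)\varrho\bigr)\Bigl(\frac{k_n}{1-\kappa^2}-k\Bigr)\ge k+\varrho k_n .
\]
Thus \eqref{S2} forces $Y=Z=0$, and \eqref{S1} gives $\nu=\pm e_n$. Now \eqref{S2} reads $(1-\kappa^2)\theta N_0\le k_nX$, while $X\le V_0N_0$. As $N_0>0$, equality holds in (a).
\end{proof}

\section{Quantitative estimates}\label{quant}

\begin{proof}[Proof of the Main Theorem]
We claim that the functional \eqref{functional} is non-negative, and that it can vanish only on $\emptyset$, half-spaces, strips containing the origin, and their complements.

The claim implies the theorem. Indeed, let $r_1,r_2$ be given by \eqref{radii} with $\beta=\beta(E)$, and suppose $p(E)\le g(r_1)+g(r_2)$. Then $p_+\le g(r_1)$ and $p_-\le g(r_2)$, so $\F(E)\le0$. By the claim $\F(E)=0$. Hence both inequalities are equalities, and $E$ is as stated.

We prove the claim in five steps. The functional has a minimizer: it vanishes on $\emptyset$, it is lower semicontinuous, and $p\le2g(3/2)$ on $\{\F\le0\}$. Let $E$ be any minimizer, so that $\F(E)\le0$. If $p_-(E)=0$, then $\nu$ is constant. In that case $E$ is a half-space, $\emptyset$ or $\R^n$, and $\F(E)\ge0$. From now on we assume $p_-(E)>0$.

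\medskip\noindent\textbf{Step 1.}
We compute the parameters of Section \ref{min}. Since $\F(E)\le0$, we may write $p_+=g(r_1)$ and $p_-=g(r_2)$ with $3/2<r_1\le r_2<\infty$. Let $\sigma:=(r_1+r_2)/2$. By convexity,
\[
2\phi(-\sigma)\le\phi(-r_1)+\phi(-r_2)\le\phi(-3/2)<2\phi(-1.82),
\]
so $\sigma^2>3.3$. Define $\mathcal G(v,b)$ near $(0,b(E))$ by $\mathcal G(0,b(E))=p(E)$ and
\[
\Psi\Bigl(\frac{\mathcal G+|b|}2\Bigr)+\Psi\Bigl(\frac{\mathcal G-|b|}2\Bigr)=\Psi(p_+)+\Psi(p_-)+v .
\]
The left-hand side is even in $|b|$, so $\mathcal G$ is smooth even if $b(E)=0$. The last term of \eqref{functional} is $1$-Lipschitz in the mass. Hence $p(F)\ge\mathcal G(-|\gamma(F)-\gamma(E)|,b(F))$ for $F$ close to $E$. So $E$ is a $(G,\Lambda)$-minimizer with $G=\mathcal G(0,\cdot)$ and $\Lambda=\partial_v\mathcal G(0,b(E))$.

Implicit differentiation, using \eqref{psi}, gives
\begin{equation}\label{param}
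\kappa=\frac{r_2-r_1}{r_2+r_1},\qquad\Lambda=\sigma(1-\kappa^2),\qquad
k_n=\frac p{4\sigma^2}\Bigl(\frac{1+\kappa}{p_+}+\frac{1-\kappa}{p_-}\Bigr)=\frac{1-\kappa m}{\sigma^2\mu}.
\end{equation}
Thus $r_1=\sigma(1-\kappa)$. From $p_+/p_-=e^{2\kappa\sigma^2}$ we get $m=\tanh(\kappa\sigma^2)$. Since $\Lambda^2=r_1^2(1+\kappa)^2>2(1+\kappa)$, the bound \eqref{Vbound} with $\Gamma=2$ becomes
\begin{equation}\label{V01}
V\le\diag(V_1;V_0),\qquad V_0:=\Lambda^2N_0,\quad V_1:=V_0+2d .
\end{equation}
By \eqref{param},
\begin{equation}\label{kV}
k_nV_0=(1-\kappa^2)\theta,\qquad kV_0=\frac{(1-\kappa^2)T}W,\qquad\text{where }T:=k\sigma^2\mu .
\end{equation}
In Steps 2--4 we show that $\nu=\pm e_n$, possibly after a rotation.

\medskip\noindent\textbf{Step 2.}
Assume $m=0$. Then $\kappa=0$, $\Lambda=\sigma$, $k=k_n=\sigma^{-2}$ and $N=\la\nu\otimes\nu\ra$, so $\tr N=1$. By \eqref{S2} and \eqref{cs},
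\[
\sigma^2\le\sum_j|Me_j|^2\le\|V\|\tr N=\|V\|,
\]
where $\|\cdot\|$ is the operator norm. On the other hand, \eqref{Vid} and $\lambda M\le\frac12V+\frac{\sigma^2}2N$ give $V\le2I+(\sigma^2-2)N$. Since $\sigma^2>2$, it follows that $\|N\|=1$. This means that $\nu=\pm\omega$ for a fixed unit vector $\omega$, which we may take to be $e_n$.

\medskip\noindent\textbf{Step 3.}
Assume $m>0$ and $k\le2/5$. We check the hypotheses of Proposition \ref{rigid} for \eqref{V01}. Condition (a) is in \eqref{kV}. Let $z:=\kappa m=km^2$. Then
\[
z\le\tfrac25m^2,\qquad\kappa^2\le\tfrac25z,\qquad\kappa\le\tfrac25m .
\]
The power series of $\operatorname{artanh}$ gives
\[
T=(1-m^2)\frac{\operatorname{artanh}m}m\le1-\tfrac23m^2\le1-\tfrac53z .
\]
This implies (c), which is equivalent to $(1-\kappa^2)T\le1-z$.

Condition (b) is equivalent to $(1-zm)WkV_1<(1+z)^2(1-z)$. We have
\begin{align*}
WkV_1&=(1-\kappa^2)T+2\kappa^2(1+z)+2z(1+\kappa)\\
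&\le1+\tfrac13z+\kappa^2\bigl(1+\tfrac{11}3z\bigr)+2z\kappa
\le1+\tfrac{11}{15}z+\tfrac{22}{15}z^2+\tfrac45zm .
\end{align*}
Therefore
\[
\frac{15}z\bigl[(1+z)^2(1-z)-(1-zm)WkV_1\bigr]\ge4+3m-z(37-11m-12m^2)-z^2(15-22m).
\]
Here $z(37-11m-12m^2)\le\frac25m^2(37-23m^2)\le\min\{6,\,7.3m\}$. If $m\ge3/4$, then $15-22m<0$ and $4+3m>6$. If $m\le3/4$, then $z^2(15-22m)<0.1$ and $4+3m>7.3m+0.1$. In both cases the right-hand side is positive. So (b) holds, and $\nu=\pm e_n$.

\medskip\noindent\textbf{Step 4.}
Assume $m>0$ and $k>2/5$. We first show that $m$ is close to $1$. For $y:=\kappa\sigma^2$ we have $y\coth y=k\sigma^2>1.32>\coth1$. Hence $y>1$ and $\kappa>\frac25\tanh1>0.3$. Since $\sigma(1-\kappa)>3/2$,
\[
\kappa>\tfrac25m>\Theta(\kappa):=\tfrac25\tanh\frac{9\kappa}{4(1-\kappa)^2}.
\]
The function $\Theta$ is increasing, and $\Theta(0.3)>0.35$, $\Theta(0.35)>0.38$, $\Theta(0.38)>0.39$. Thus $\kappa>0.39$.

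Put $\e:=1-\kappa<0.61$. Then $\sigma^2>9/(4\e^2)>6$ and $\mu\le4e^{-2y}\le4e^{-0.78\sigma^2}$. Therefore
\[
\frac{\sigma^2\mu}{\e^2}\le\frac{16}9\sigma^4e^{-0.78\sigma^2}\le64e^{-4.68}<0.6 .
\]
In particular $\mu\le0.1\e^2$, $m>0.98$ and $W\ge0.99(1+\kappa)$.

Let $V'$ be the largest eigenvalue of $\Pi V\Pi$. By \eqref{Vid} and \eqref{cs}, $V'\le W+\Lambda\sqrt{V'f}$. By \eqref{trace}, $f\le\mu/W$. Hence $V'/W\le1+\ell\sqrt{V'/W}$ with
\[
\ell:=\frac{\Lambda\sqrt\mu}W\le0.783\,\e^2<0.292 .
\]
Solving the quadratic inequality gives $V'/W\le1+1.16\,\ell\le1+0.91\e^2$.

Now \eqref{cs} and \eqref{V01} give $X\le V_0N_{nn}$, $Z\le V_0f$ and $Y\le V'f$. Insert these in \eqref{S2} and use \eqref{kV}. If $f>0$, we obtain
\begin{equation}\label{three}
1\le\frac{(1-\kappa^2)T}{1-\kappa m}+(1-\kappa^2)\varrho+\kappa\Bigl(1+\frac{1-m}{m(1-\kappa m)}\Bigr)\frac{V'}W .
\end{equation}
Recall that $\kappa\e\le1/4$ and $\kappa(1-\kappa^2)<0.385$. The first term on the right is at most
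\[
(1+\kappa)T\le\frac{0.6}{0.98}\,\kappa(1-\kappa^2)\,\e\le0.24\,\e .
\]
Since $1-\kappa m^2=\e+\kappa\mu\le1.025\,\e$, the second is at most
\[
\frac{1.025}{0.99^2}\cdot\frac{0.61}{1.39}\,\e\le0.46\,\e .
\]
The third is at most
\[
\kappa(1+0.052\e)(1+0.91\e^2)\le\kappa+\kappa(0.052\e+0.94\e^2)\le\kappa+0.29\,\e .
\]
The sum is at most $\kappa+0.99\e<1$, which contradicts \eqref{three}. Hence $f=0$, that is, $\nu=\pm e_n$.

\medskip\noindent\textbf{Step 5.}
Since $D_j\chi_E=0$ for $j<n$, we have $E=\R^{n-1}\times J$, where $J$ is a locally finite union of intervals. Since $\la\nu_n\ra=m$, the number $p_+$ is the sum of $g(a)$ over the right endpoints $a$ of $J$, and $p_-$ is the sum over the left endpoints. As $p_\pm<g(0)$, the origin is not an endpoint. The functional is unchanged by passing to the complement, so we may assume $0\notin\overline J$. Then $J$ is covered by the half-lines that start at its endpoints and point away from the origin. By superadditivity,
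\[
\gamma(E)\le\sum_{a\in\partial J}\phi(-|a|)=\sum_{a\in\partial J}\Psi(g(a))\le\Psi(p_+)+\Psi(p_-).
\]
Thus $\F(E)\ge0$, and both inequalities must be equalities. The second one forces $J$ to have exactly one endpoint of each kind. The first one then forces $J$ to be the complement of an interval containing the origin. This proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The computation leading to \eqref{param} shows that, for $0<\beta\le b_s$,
\begin{equation}\label{slope}
\mathcal D_s'(\beta)=\sqrt{2\pi}\,\frac{r_2-r_1}{r_2+r_1},\qquad\mathcal D_s''(\beta)<0 .
\end{equation}
Since $\mathcal D_s(0)=0$, concavity gives $\mathcal D_s(\beta)\ge\beta\mathcal D_s(b_s)/b_s$. This is \eqref{linear}, with equality at $\beta=b_s$. Concavity also gives $\mathcal D_s(\beta)\ge\beta\mathcal D_s'(\beta)$. By \eqref{radii}, $g(r_2)\le\beta$, so $r_2\ge r$. The isoperimetric inequality for the strip gives $2g(r_1)\ge g(r_1)+g(r_2)\ge b_s$, so $r_1\le r_0$. This proves \eqref{log}.
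\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
For $v=\phi(s)$ let
\[
\mathcal G(v,b):=b_s+h\,\frac{b_s^2-|b|^2}{b_s},\qquad h:=\frac1{4(1+s^2)},
\]
and let $\mathcal G=0$ for $v\in\{0,1\}$. It is enough to show that $p(E)\ge\mathcal G(\gamma(E),b(E))$ for every $E$, because this gives $D(E)\ge\sqrt{2\pi}\,h\,\beta(E)$.

Suppose this fails. On sets we have $0\le\mathcal G\le\frac54b_s$, so $E\mapsto\mathcal G(\gamma(E),b(E))$ is bounded and continuous. Hence $p-\mathcal G$ attains a negative minimum at some $E$ with $\gamma(E)=\phi(s)\in(0,1)$. This set is a $(G,\Lambda)$-minimizer with $G=\mathcal G(\gamma(E),\cdot)$ and $\Lambda=|\partial_v\mathcal G|$.

Let $\vartheta:=t/b_s$. Since $b_s\le p<\mathcal G$, we have $m\le\vartheta<1$ and $p/b_s\le1+\mu/4$. Differentiating $\mathcal G$, we find
\begin{gather*}
\kappa=2h\vartheta\le\tfrac12,\qquad k=k_n=\frac{2hp}{b_s}\le2h\Bigl(1+\frac\mu4\Bigr)\le\frac58,\\
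\Lambda=|s|\bigl(1+h+h\vartheta^2+8h^2(1-\vartheta^2)\bigr)\le|s|(1+3h).
\end{gather*}
Let $\Gamma_0:=\max\{1+\Lambda^2/2,\Lambda^2\}$. Apply \eqref{Vbound} with $\Gamma=\min\{\Gamma_0,2\}$, letting $\Gamma\downarrow1$ if $\Lambda=0$. With $z:=\kappa m$, this gives $V\le\diag(V_1;V_0)$ for
\[
V_0:=\Gamma_0(1+\kappa)N_0,\qquad V_1:=V_0+\Gamma_0d=\Gamma_0\frac{1-\kappa z}{1-\kappa}.
\]
Since $4hs^2=1-4h$,
\[
2h\Gamma_0\le\max\bigl\{2h+\tfrac14(1-4h)(1+3h)^2,\ \tfrac12(1-4h)(1+3h)^2\bigr\}<0.53 .
\]
Indeed, the maxima of the two cubics on $[0,1/4]$ are $0.528\ldots$ and $343/648$. Therefore $k\Gamma_0\le0.53(1+\mu/4)<2/3$.

We check the hypotheses of Proposition \ref{rigid}. Condition (c) is trivial. For (b), use $z\le\kappa\le1/2$ and $\kappa\le\frac58m$:
\[
\frac{\varrho kV_1}\theta=k\Gamma_0\,\frac{1-\kappa z}{1-z^2}\Bigl(1+\frac{\kappa\mu}{1-\kappa}\Bigr)
\le\frac23\Bigl(1+\frac54m(1-m^2)\Bigr)<1 .
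\]
For (a), note that $2z=2km^2\le(1+\mu/4)(1-\mu)$, so $\mu(1+\mu/4)\le\frac43(1-2z)$. Also $\kappa^2\le\frac58z$ and $\kappa\le\frac15+\frac54\kappa^2$. Hence
\[
k\Gamma_0(1+\kappa)\mu\le(1-2z)(0.85+0.56z)<(1-z)\bigl(1-\tfrac54z\bigr)\le(1-z)(1-\kappa^2)^2 .
\]
The middle inequality holds because $0.15-1.11z+2.37z^2$ has no real root. This is (a) with strict inequality, contradicting Proposition \ref{rigid}.

For the last assertion, let $E_n\subset\R^n$ be the centered ball of mass $1/2$. Then $\beta(E_n)=1/\sqrt{2\pi}$. By the central limit theorem and Stirling's formula, $P_\gamma(E_n)\to\sqrt2$ (compare \cite{He}). Thus $\sqrt{2\pi}\,\beta(E_n)/D(E_n)\to1+\sqrt2$.
\end{proof}

\begin{remark}\label{range}
For $s=1/2$ the symmetric strip has Gaussian perimeter $1.190\ldots$, while the centered disk in $\R^2$ of the same mass has Gaussian perimeter $1.186\ldots$. So \eqref{main} fails for this mass. It does hold for all masses up to an absolute factor. Indeed, the formula \eqref{slope} is valid for every $s$ and gives $\mathcal D_s(\beta)\le\sqrt{2\pi}\,\beta$. By Theorem \ref{all}, $D(E)\ge\mathcal D_s(\beta(E))/13$ for $|s|\le3/2$.
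\end{remark}

\begin{remark}\label{fraenkel}
Let $\hat\alpha(E)$ be the Gaussian measure of the symmetric difference between $E$ and the half-space of the same mass whose barycenter points in the direction of $b(E)$. Set $\hat\alpha(E):=2\phi(-|s|)$ if $b(E)=0$. In \cite[Proposition 4]{BBJ} it is shown that $\hat\alpha^2\le4e^{-s^2/2}\beta$, whence $\hat\alpha^2\le C(1+s^2)e^{-s^2/2}D$. It is left open in \cite[Remark 2]{BBJ} whether this dependence on $s$ is optimal. It is not: for $|s|\ge3$ and an absolute constant $C$,
\[
\hat\alpha(E)^2\le C\,\frac{s^2}{\log|s|}\,e^{-s^2/2}D(E).
\]
If $\beta\le b_s/|s|$, this follows from \eqref{log}, which then gives $\beta\le Cs^2D/\log|s|$. Otherwise $\hat\alpha^2\le4\phi(-|s|)^2\le4b_s^2/s^2\le4b_s\beta/|s|$, and Theorem \ref{all} applies.
\end{remark}

\end{document}
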